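\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ext}[1]{\widetilde{#1}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\last}{\mathrm{last}}
\newcommand{\RR}{\mathbb{R}}

\title{Local Realism without Reversibility:\\ What Irreversible Transformations Must Remember}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brassard and Raymond-Robichaud asked whether no-signalling theories have
local-realistic models even when their dynamics is irreversible, and
conjectured that probabilistic ones do. If the model has to keep the
transformations of the theory as they are, the conjecture fails for every
nondegenerate probabilistic theory closed under mixtures and limits, including
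the theory of quantum channels. If the model may distinguish between
implementations of the same transformation, we prove that every no-signalling
theory has one. On $n$ sites, the state of a site need only hold the initial
state, $n^2$ transformations and $O(n^3)$ bits, however long the evolution.
\end{abstract}

\section{Introduction}
A physical theory can be local in two senses. It is \emph{no-signalling} if
acting on one system has no observable effect on a disjoint one. It is
\emph{local-realistic} if, behind what can be observed, systems have states
such that the state of a whole is determined by those of its parts, and acting
on one part leaves the states of the others untouched. The second property
implies the first. It is less restrictive than having local hidden variables in
Bell's sense: Deutsch and Hayden~\cite{DH} showed that unitary quantum theory
enjoys it.

Brassard and Raymond-Robichaud~\cite{Equiv} axiomatised both notions, and
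proved that, under some auxiliary postulates, every no-signalling theory with
\emph{reversible} dynamics has a local-realistic model. Reversibility is
central to their construction, in which local states are cosets in a group. It
also excludes noise, erasure and state preparation. They therefore asked
whether the assumption can be removed, or at least weakened, or whether some
irreversible no-signalling theory has no local-realistic model. In case the
general statement should fail, they conjectured that it still holds for
\emph{probabilistic} no-signalling theories.

Is no-signalling enough for local realism, then? The answer turns on when two
transformations count as the same. In the theorem just mentioned, the model has
exactly the transformations of the theory it explains. With this reading we
refute the conjecture, and not by an isolated example: \emph{no} probabilistic
theory closed under mixtures and limits has a model, as soon as two disjoint
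systems have nontrivial dynamics (Theorem~\ref{thm:nogo}). Reversibility can
nevertheless be weakened a great deal. We give a necessary and sufficient
condition for a model to exist (Theorem~\ref{thm:criterion}), and deduce that
the quantum channels which are invertible merely as linear maps, a dense
family, have one (Theorem~\ref{thm:nonsingular}). For finitely generated
theories the condition is undecidable (Theorem~\ref{thm:undecidable}).

There is a second natural reading. A model already distinguishes between states
that no experiment tells apart, and one may let it do the same for
transformations. With this reading the conjecture is true, and probabilities
are irrelevant: \emph{every} no-signalling theory is operationally equivalent
to a local-realistic one, without any auxiliary postulate
(Theorem~\ref{thm:equivalence}). The state of a system is its causal past.
Such a state grows forever, and one might suspect that this is how
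irreversibility has to be paid for. Our last result shows otherwise. On
finitely many sites, each site can carry a token with a fixed number of fields,
and tokens can be matched and merged whenever their sites interact
(Theorem~\ref{thm:bounded}). In particular, finite theories have finite
local-realistic counterparts.

\subsection{Related Work}
Local-realistic models are known for unitary quantum theory~\cite{DH,RR}, for
fermions~\cite{Fermions}, and for the Popescu--Rohrlich box with local
operations~\cite{Lives}. Recent discussions of the quantum case can be found
in~\cite{Kuypers,Marchildon}. The most general existence theorem we know of is
that of~\cite{Equiv}. Theorem~\ref{thm:criterion} extends its coset
construction to monoids, and Theorem~\ref{thm:nonsingular} applies the
descriptors of~\cite{DH} to linear maps on the state space.

A quantum channel can be dilated to a unitary. This familiar route to locality
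depends on the chosen dilation and uses a fresh environment at each step. It is
also special to some theories: in boxworld, reversible transformations are
just relabellings~\cite{Gross}. Dependence on the implementation of a
transformation is what Spekkens calls transformation
contextuality~\cite{Spekkens}. His impossibility theorem, like the one of von
Selzam and Marquardt~\cite{Selzam}, concerns probabilistic hidden variables.
Ours concerns the framework of~\cite{Equiv}, and applies to classical
probability too. Letting quantum systems carry local records of their past
interactions has been proposed by Waegell~\cite{Waegell}.

Our positive results rely on tools from concurrency theory. Circuits and views
come from the theory of Mazurkiewicz traces~\cite{Traces}. The bookkeeping in
Section~\ref{sec:bounded} is that of Zielonka's theorem on asynchronous
automata~\cite{Zielonka,CMZ}: we recycle labels as in the gossip automaton of
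Mukund and Sohoni~\cite{MS}, and compress histories by a variant of the zones
of Genest and Muscholl~\cite{GM}. These techniques are not new. We give full
proofs because we need them for infinite monoids, and for every subsystem at
once.

\section{Local Realism at a Glance}
We recall the two notions of~\cite{Equiv}, and then look at a small example
which shows where irreversibility causes trouble.

\subsection{No-Signalling Theories}
\emph{Systems} are the elements of a Boolean algebra with order $\sqsubseteq$,
bottom $0$ and top $S$. We write $\co A$ for the complement of $A$, and $AB$
for the join of disjoint systems $A$ and $B$. When the algebra is finite, its
atoms are called \emph{sites}, and systems are sets of sites.

A \emph{no-signalling theory} assigns to every system $A$ a nonempty set $P_A$
of \emph{phenomenal states}, and a monoid $T_A$ of \emph{transformations}, with
unit $I_A$, acting on $P_A$. For $A\sqsubseteq B$ there is a surjective
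\emph{projector} $\pi_A:P_B\to P_A$, and $\pi_A\pi_B=\pi_A$. In particular
$\pi_A$ is the identity on $P_A$. For disjoint $A,B$ there is a \emph{product}
$\times:T_A\times T_B\to T_{AB}$, subject to the following laws:
\begin{itemize}
\item[(N1)] $\pi_A((U\times V)\rho)=U\pi_A\rho$ for every $\rho\in P_{AB}$;
\item[(N2)] $\times$ is associative and commutative;
\item[(N3)] $(U'\times V')(U\times V)=U'U\times V'V$ and $I_A\times I_B=I_{AB}$.
\end{itemize}
For $U\in T_A$, put $\ext U=U\times I_{\co A}\in T_S$.

\begin{lemma}\label{lem:basic}
The map $U\mapsto\ext U$ is a monoid morphism. If $A,B$ are disjoint,
$U\in T_A$ and $V\in T_B$, then:
\begin{enumerate}
\item $\ext{U\times V}=\ext U\ext V=\ext V\ext U$;
\item $\pi_A(\ext U\rho)=U\pi_A\rho$ and $\pi_A(\ext V\rho)=\pi_A\rho$ for
every $\rho\in P_S$.
\end{enumerate}
Moreover, if $B\sqsubseteq C$, then $\ext V=\ext{V'}$ for some $V'\in T_C$.
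\end{lemma}
\begin{proof}
The first claim follows from (N3). By associativity and (N3), taking the
product of $V$ with an identity does not change $\ext V$, which gives the last
claim. Point 1 now follows from
$U\times V=(U\times I)(I\times V)=(I\times V)(U\times I)$. Point 2 is (N1),
once $\ext V$ is written as $I_A\times V'$ with $V'\in T_{\co A}$.
\end{proof}

Let $M_A$ be the monoid of all maps $\rho\mapsto\ext U\rho$ on $P_S$, where
$U\in T_A$. Such a map records everything observable about $U$, including its
effect on correlations with other systems. By Lemma~\ref{lem:basic}, $M_0$
contains only the identity, and $\ext W$ acts as $W$ when $W\in T_S$. Two
theories are \emph{operationally equivalent} if they have the same systems,
phenomenal states, projectors and monoids $M_A$. A theory is
\emph{extensional} if every map $T_A\to M_A$ is injective.

\subsection{Models}
A \emph{local-realistic model}, or simply a \emph{model}, of a no-signalling
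theory assigns to every system $A$ a set $N_A$ of \emph{noumenal states}. These
sets carry actions of the monoids $T_A$, surjective projectors which compose as
above, and surjections $\varphi:N_A\to P_A$, such that:
\begin{itemize}
\item[(L1)] $\varphi$ commutes with actions and with projectors;
\item[(L2)] every $x\in N_{AB}$ is determined by $\pi_Ax$ and $\pi_Bx$;
\item[(L3)] $\pi_A((U\times V)x)=U\pi_Ax$ for every $x\in N_{AB}$;
\item[(L4)] $T_A$ acts faithfully on $N_A$.
\end{itemize}
In~\cite{Equiv}, (L2) and (L3) are expressed through a product $\odot$ of
compatible noumenal states, with $x=\pi_Ax\odot\pi_Bx$ and
$(U\times V)(y\odot z)=Uy\odot Vz$. By (L3), point 2 of Lemma~\ref{lem:basic}
also holds for noumenal states. A theory together with a model is a
\emph{local-realistic theory}.

\subsection{Why Erasure is a Problem}\label{sec:example}
Take two sites $A$ and $B$ holding one bit each. Phenomenal states are
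probability distributions, and transformations are stochastic matrices. Let
$E$ reset the first bit to $0$, and let $F$ reset the second. Consider two
global transformations, both of which toss a fair coin. Depending on the
outcome, $W$ resets both bits or neither, while $W'$ resets only the first or
only the second:
\[
W=\tfrac12 I+\tfrac12\ext E\ext F,\qquad W'=\tfrac12\ext E+\tfrac12\ext F.
\]
They are easy to tell apart. On input $11$, the first yields equal bits and the
second yields different bits.

However, $\ext EW=\ext EW'$. In a model, resetting $A$ does not affect $B$, so
for every $x\in N_S$
\[
\pi_B(Wx)=\pi_B(\ext EWx)=\pi_B(\ext EW'x)=\pi_B(W'x).
\]
Symmetrically, $\pi_A(Wx)=\pi_A(W'x)$. Then $Wx=W'x$ by (L2), which is absurd.
Either site can erase the difference between $W$ and $W'$ on its own, and so
neither site can be the one storing it.

The argument depends on $\ext EW$ and $\ext EW'$ being \emph{the same}
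transformation, although they describe different procedures. We keep this
identification in Section~\ref{sec:given}, and give it up in
Section~\ref{sec:equivalence}. Both sections use the following way of
presenting models.

\section{Locality Structures}
A model can be described by saying when two global situations give the same
state to a system. This lets us check most of the axioms once and for all.

\subsection{From Equivalences to Models}
Fix a no-signalling theory, and let $T_S$ act on a set $\Omega$. A
\emph{locality structure} on $\Omega$ is a family of equivalence relations
$\approx_A$, one for each system, such that:
\begin{itemize}
\item[(E1)] ${\approx_{AB}}={\approx_A}\cap{\approx_B}$ for disjoint $A,B$;
\item[(E2)] $\ext V\omega\approx_A\omega$ for every $V\in T_{\co A}$;
\item[(E3)] $\omega\approx_A\omega'$ implies
$\ext U\omega\approx_A\ext U\omega'$ for every $U\in T_A$.
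\end{itemize}
Let $\psi:\Omega\to P_S$ be a surjection commuting with the action of $T_S$.
The structure is \emph{adequate} for $\psi$ if $\omega\approx_A\omega'$ implies
$\pi_A\psi(\omega)=\pi_A\psi(\omega')$.

\begin{lemma}\label{lem:model}
A theory with an adequate locality structure is operationally equivalent to a
local-realistic theory in which $N_A=\Omega/{\approx_A}$. If the given theory is
extensional, then it has such a model itself.
\end{lemma}
\begin{proof}
Write $[\omega]_A$ for the class of $\omega$, and set
\[
U[\omega]_A=[\ext U\omega]_A,\qquad
\pi_A[\omega]_B=[\omega]_A,\qquad
\varphi[\omega]_A=\pi_A\psi(\omega).
\]
These are well defined by (E3), (E1) and adequacy, respectively. The projectors
and $\varphi$ are surjective. Condition (L1) follows from point 2 of
Lemma~\ref{lem:basic}, and (L2) from (E1). For (L3), Lemma~\ref{lem:basic} and
(E2) give
$\ext{U\times V}\omega=\ext V\ext U\omega\approx_A\ext U\omega$.

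To obtain (L4) we proceed as in~\cite{Equiv}, and identify elements of $T_A$
which act equally on $N_A$. This is a monoid congruence. It respects the action
on $P_A$ because $\varphi$ is surjective, and it respects $\times$ by (L2) and
(L3). The quotients thus form a local-realistic theory with the same monoids
$M_A$. Finally, if $U$ and $U'$ are identified, so are $\ext U$ and $\ext{U'}$,
which then act equally on $P_S$. In an extensional theory this forces $U=U'$.
\end{proof}

\subsection{A Criterion}
Let $T_S$ act on itself by left multiplication. The total relations form a
locality structure, and locality structures are closed under intersection.
Hence $T_S$ has a \emph{least} locality structure, which we denote by $\sim$.

\begin{theorem}[Criterion]\label{thm:criterion}
If a no-signalling theory has a model, then for every system $A$,
\begin{equation}\label{eq:criterion}
W\sim_AW'\quad\Longrightarrow\quad
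\pi_A(W\rho)=\pi_A(W'\rho)\ \text{ for all }\rho\in P_S.
\end{equation}
For extensional theories, this condition is also sufficient.
\end{theorem}
\begin{proof}
Given a model, let $W\approx_AW'$ when $\pi_A(Wx)=\pi_A(W'x)$ for all
$x\in N_S$. Then (E1) follows from (L2), while (E2) and (E3) follow from (L3).
So $\sim_A$ is contained in $\approx_A$, and applying the surjection $\varphi$
gives~\eqref{eq:criterion}.

Conversely, let $\Omega=T_S\times P_S$, with $T_S$ acting on the first
component, and let $\psi(W,\rho)=W\rho$. Relate $(W,\rho)$ and $(W',\rho')$ at
$A$ when $W\sim_AW'$ and $\rho=\rho'$. This locality structure is adequate
by~\eqref{eq:criterion}, and Lemma~\ref{lem:model} applies.
\end{proof}

To establish~\eqref{eq:criterion}, it is enough to verify it for \emph{some}
locality structure on $T_S$. Suppose, for example, that an extensional theory
is reversible and satisfies the separation postulate of~\cite{Equiv}, which
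says here that $M_{\co A}\cap M_{\co B}=M_{\co{AB}}$. Then the cosets
$M_{\co A}W$ form the least locality structure, and one recovers the known
model.

On two sites the criterion is particularly explicit. Write $\leftrightarrow_A$
for the equivalence relation on $T_S$ generated by the pairs $(W,\ext UW)$ with
$U\in T_A$.

\begin{corollary}\label{cor:two}
An extensional theory on two sites $A,B$ has a model iff
${\leftrightarrow_A}\cap{\leftrightarrow_B}$ is equality.
\end{corollary}
\begin{proof}
By (E2) and (E1), the intersection is contained in $\sim_S$. If there is a
model, $\sim_S$ is equality by~\eqref{eq:criterion} and extensionality.

Conversely, take as $\approx_0,\approx_A,\approx_B,\approx_S$ the total
relation, $\leftrightarrow_B$, $\leftrightarrow_A$, and equality. Condition
(E1) is the hypothesis. Condition (E2) holds by construction, since $T_0$ is
trivial by extensionality. Condition (E3) holds because transformations on $A$
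and on $B$ commute. These relations satisfy~\eqref{eq:criterion} by
Lemma~\ref{lem:basic}.
\end{proof}

\section{Models over the Given Transformations}\label{sec:given}
We now apply the criterion, first to refute the conjecture in its strict
reading, and then to see how far reversibility can be relaxed.

\subsection{Probabilistic Theories}
We use only the following consequences of the usual postulates for generalised
probabilistic theories~\cite{Barrett}, with sets of transformations taken to be
closed. A no-signalling theory is \emph{probabilistic} if:
\begin{itemize}
\item[(P1)] Every $P_A$ is a convex subset, and every $T_A$ a compact convex
subset, of a finite-dimensional real vector space. Composition and action are
affine in each argument.
\item[(P2)] Given disjoint $A,B$, states $\alpha\in P_A$ and $\beta\in P_B$, and
affine maps $a:P_A\to\RR$ and $b:P_B\to\RR$, there are $\rho\in P_S$ and an
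affine $c:P_S\to\RR$ such that
\[
c(\ext U\ext V\rho)=a(U\alpha)\,b(V\beta)
\qquad\text{for all }U\in T_A,\ V\in T_B.
\]
\end{itemize}
Condition (P2) says that disjoint systems can be prepared and measured
independently: one takes a product state for $\rho$, and a product functional
for $c$. The theory is \emph{nondegenerate} if there are two disjoint systems,
each having a transformation which moves one of its phenomenal states.

\begin{theorem}[Impossibility]\label{thm:nogo}
No nondegenerate probabilistic theory has a local-realistic model.
\end{theorem}
\begin{proof}
Let $A,B$ witness nondegeneracy, and choose $U\in T_A$ and $\alpha\in P_A$ with
$U\alpha\ne\alpha$. We first build a substitute for the reset of
Section~\ref{sec:example}, by the usual ergodic averaging. The transformations
\[
U_k=\tfrac1k\,(I+U+\dots+U^{k-1})
\]
lie in $T_A$, so a subsequence converges to some $E\in T_A$. Composition is
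affine, hence continuous, in each argument. Since $UU_k-U_k=(U^k-I)/k$ tends to
zero, we have $UE=E$. It follows that $U_kE=E$ for all $k$, and thus $EE=E$.
Moreover $E\alpha\neq\alpha$, because $U$ fixes $E\alpha$. In the same way we
find $F\in T_B$ and $\beta\in P_B$ with $FF=F$ and $F\beta\ne\beta$.

Define $W=\frac12I+\frac12\ext E\ext F$ and $W'=\frac12\ext E+\frac12\ext F$ in
$T_S$. As $\ext E$ and $\ext F$ are commuting idempotents,
\[
\ext EW=\tfrac12\ext E+\tfrac12\ext E\ext F=\ext EW',\qquad
\ext FW=\tfrac12\ext F+\tfrac12\ext E\ext F=\ext FW'.
\]
By (E2), the first equation gives $W\sim_{\co A}W'$ and the second gives
$W\sim_AW'$. Hence $W\sim_SW'$.

Now choose affine maps $a,b$ with $a(E\alpha)\ne a(\alpha)$ and
$b(F\beta)\neq b(\beta)$, and let $\rho,c$ be as in (P2). Then
\[
c(W\rho)-c(W'\rho)=
\tfrac12\bigl(a(\alpha)-a(E\alpha)\bigr)\bigl(b(\beta)-b(F\beta)\bigr)\neq0.
\]
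So $W\rho\ne W'\rho$, and~\eqref{eq:criterion} fails.
\end{proof}

The theorem covers classical probability, quantum theory with all channels, and
boxworld, on any finite number of sites of which at least two are nontrivial.
Its proof does not use (L4).

\subsection{Nonsingular Dynamics}
Suppose that there are finitely many sites, and that each site $p$ comes with a
finite-dimensional real vector space $L_p$ and a nonzero functional $u_p$. Let
$L_A$ and $u_A$ be their tensor products over $p\in A$. A no-signalling theory
is \emph{linear} if:
\begin{itemize}
\item $P_A$ is a spanning subset of $L_A$ on which $u_A$ equals $1$;
\item $T_A$ consists of linear maps $U$ on $L_A$ with $u_AU=u_A$;
\item $\times$ is the tensor product, and projectors apply $u_p$ at every
discarded site.
\end{itemize}
Linear theories are extensional, and they need not be convex or closed. In
quantum theory, $L_p$ is a space of Hermitian operators and $u_p$ is the trace.

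\begin{theorem}[Nonsingular Dynamics]\label{thm:nonsingular}
A linear theory has a model whenever all its transformations are invertible as
linear maps. The inverses need not be transformations of the theory.
\end{theorem}
\begin{proof}
Let $W\approx_AW'$ when
\[
W^{-1}(X\otimes I)W=W'^{-1}(X\otimes I)W'
\qquad\text{for every linear }X:L_A\to L_A.
\]
Conjugation is an algebra morphism, and the endomorphisms of $L_A$ and of $L_B$
generate those of $L_{AB}$. This gives (E1). Condition (E2) holds because
$I\otimes V$ commutes with $X\otimes I$. For (E3), replace $X$ by $U^{-1}XU$.

It remains to check~\eqref{eq:criterion}. Given a functional $a$ on $L_A$, pick
$\alpha\in P_A$ and put $Xy=a(y)\alpha$. Then
$u_S(X\otimes I)=a\otimes u_{\co A}$. Since $u_SW^{-1}=u_S$, we get
\[
u_SW^{-1}(X\otimes I)W\rho=a(\pi_A(W\rho)).
\]
As $a$ is arbitrary, $W\approx_AW'$ implies $\pi_A(W\rho)=\pi_A(W'\rho)$.
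\end{proof}

Nonsingular quantum channels are closed under composition and tensor product,
so they form a theory with a model. They include $e^{t\mathcal L}$ for every
Lindblad generator $\mathcal L$ and every $t\geq0$. They are also dense among
all channels, because $\det((1-t)W+tI)$ is a nonzero polynomial in $t$. By
Theorem~\ref{thm:nogo}, their closure has no model.

\subsection{Undecidability}
In view of the last two theorems, one may hope to replace
condition~\eqref{eq:criterion} by an effective test on the generators of a
theory. There is no such test.

\begin{theorem}[Undecidability]\label{thm:undecidable}
It is undecidable whether a linear theory whose monoids are generated by
finitely many given rational stochastic matrices has a model. This holds
already for two classical sites, with six and two configurations.
\end{theorem}
\begin{proof}
Paterson~\cite{Paterson} proved that it is undecidable, given $3\times3$
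integer matrices $Q_1,\dots,Q_m$, whether some product of them is zero. We
reduce from this problem.

Let $L_A=\RR^2\otimes\RR^3$ and $L_B=\RR^2$, with all probability vectors as
states. Let $T_A$ and $T_B$ each consist of the identity and the flip of the
$\RR^2$ factor. Write $X_A,X_B$ for the two flips on $L_S$, and let $Q_i$ act on
the $\RR^3$ factor. Put $\Pi=\frac12(I-X_AX_B)$, and let $J$ be the matrix with
all entries $\frac1{12}$. The matrices $J$, $\Pi$ and $\Pi'=I-J-\Pi$ are
idempotent and annihilate each other. They commute with the flips, and $\Pi$
commutes with every $Q_i$. Define
\[
G_i=J+\varepsilon\,\Pi'+\varepsilon\,\Pi Q_i .
\]
The columns of $G_i$ sum to $1$, and one can compute a rational
$\varepsilon>0$ for which all entries are positive. Let $T_S$ be generated by
the flips and the $G_i$. Its elements are the matrices
\[
W=Y\bigl(J+\varepsilon^k\,\Pi'+\varepsilon^k\,\Pi\,Q_{i_1}\cdots Q_{i_k}\bigr),
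\qquad k\ge0,\quad Y\in\{I,X_A,X_B,X_AX_B\}.
\]

The classes of $W$ under $\leftrightarrow_A$ and $\leftrightarrow_B$ are
$\{W,X_AW\}$ and $\{W,X_BW\}$. By Corollary~\ref{cor:two}, there is no model iff
$X_AW=X_BW\ne W$ for some $W$. The inequality always holds. Indeed, take
$v\ne0$ with $X_Av=X_Bv=-v$. Then $Jv=\Pi v=0$, so $Wv=\pm\varepsilon^kv$ and
$X_BWv=-Wv$. The equality says that $\Pi W=0$, which means
$Q_{i_1}\cdots Q_{i_k}=0$. Thus a model exists iff no product of the $Q_i$
vanishes.
\end{proof}

\section{Equivalence}\label{sec:equivalence}
All the obstructions met so far come from equations between different
procedures. The axioms require such an equation only when procedures differ in
the order of steps on disjoint systems. We show that these particular equations
never stand in the way of a model.

\begin{theorem}[Equivalence]\label{thm:equivalence}
Every no-signalling theory is operationally equivalent to a local-realistic
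theory.
\end{theorem}

Throughout this section we fix a no-signalling theory. Its algebra of systems
may be infinite, and need not have atoms.

\subsection{Circuits}
A \emph{gate} is a pair $(B,U)$ with $B\ne0$ and $U\in T_B$, and $B$ is its
\emph{support}. Words of gates are read chronologically. A \emph{circuit} is a
word considered up to exchanges of adjacent gates with disjoint supports. Its
\emph{value} is the element of $M_S$ given by
\[
\val{(B_1,U_1)\cdots(B_m,U_m)}\,\rho=\ext{U_m}\cdots\ext{U_1}\,\rho,
\]
which is well defined by Lemma~\ref{lem:basic}.

The \emph{circuit theory} has the same systems, phenomenal states and projectors
as the given one. Its transformations on $A$ are the circuits whose gates have
supports contained in $A$. Composition is concatenation in chronological order,
and $\times$ is concatenation as well. The action is
\[
w\cdot\pi_A\rho=\pi_A(\val w\rho)\qquad(\rho\in P_S).
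\]
By Lemma~\ref{lem:basic}, we have $\val w\in M_A$, this action is well defined,
and it satisfies (N1). Laws (N2) and (N3) hold because circuits on disjoint
systems commute. For $A\ne0$ every element of $M_A$ is the value of a single
gate, and $M_0$ is trivial. The circuit theory is therefore operationally
equivalent to the given one.

Let $\Omega$ be the set of pairs $(\rho,w)$, where $\rho\in P_S$ and $w$ is a
circuit. A circuit $v$ acts by $v\cdot(\rho,w)=(\rho,wv)$, and we put
$\psi(\rho,w)=\val w\rho$. By Lemma~\ref{lem:model}, what we need is an adequate
locality structure on $\Omega$.

\subsection{Views}
An \emph{event} of a word is an occurrence of a gate in it. The \emph{causal
order} $\le$ is generated by putting $e\le f$ whenever $e$ occurs before $f$ and
their supports meet. Two words represent the same circuit iff their causal
orders, with events marked by their gates, are isomorphic~\cite{Traces}. We
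identify a set of events with the corresponding subword. If $D$ is downward
closed in $w$, then its own causal order is the restriction of that of $w$, and
$w$ equals $D\,(w\setminus D)$ as a circuit.

The \emph{view} $\partial_Aw$ is the downward closure of the set of events whose
supports meet $A$.

\begin{lemma}\label{lem:views}
Let $w$ be a circuit, and let $g$ be a gate with support $B$.
\begin{enumerate}
\item If $B$ is disjoint from $A$, then $\partial_A(wg)=\partial_Aw$.
\item If $B\sqsubseteq A$, then $\partial_A(wg)=(\partial_Aw)\,g$.
\item $\pi_A(\val w\rho)=\pi_A(\val{\partial_Aw}\rho)$ for every $\rho\in P_S$.
\item For disjoint $A,A'$, the circuit $\partial_{AA'}w$ determines, and is
determined by, the circuits $\partial_Aw$ and $\partial_{A'}w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Points 1 and 2 follow from the definition. For point 3, write $w$ as
$\partial_Aw$ followed by the remaining events. The latter have supports
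disjoint from $A$, so by Lemma~\ref{lem:basic} they do not affect the projection
on $A$.

For point 4, one direction is $\partial_Aw=\partial_A\partial_{AA'}w$, and
likewise for $A'$. For the other, call an event $(h,k)$ if it is the $k$-th
occurrence of the gate $h$. Occurrences of one gate form a chain, so an event
has the same name in $w$ as in any downward closed set containing it. The names
and the order in each view can thus be read off that view alone. The events of
$\partial_{AA'}w$ are those of the two views. Its order is the union of their
orders, since $e\le f$ puts $e$ in every view containing $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Let $(\rho,w)\approx_A(\rho',w')$ when $\rho=\rho'$ and
$\partial_Aw=\partial_Aw'$. Points 4, 1 and 2 of Lemma~\ref{lem:views} give
(E1), (E2) and (E3), and point 3 gives adequacy. Now apply
Lemma~\ref{lem:model} to the circuit theory.
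\end{proof}

\section{Bounded Memory}\label{sec:bounded}
The model we have just built never forgets anything. Its noumenal state spaces
are infinite even when the theory is finite. Most of this information turns out
to be unnecessary.

\begin{theorem}[Bounded Memory]\label{thm:bounded}
Every no-signalling theory on $n$ sites is operationally equivalent to a
local-realistic theory in which the noumenal state of a site is specified by one
element of $P_S$, at most $n^2$ elements of $M_S$, and $O(n^3)$ bits. If $P_S$
is finite, then all state spaces and all monoids of this local-realistic theory
are finite.
\end{theorem}

When sites interact, their views overlap, and the common part must be counted
only once. We first show how to locate the overlap using finitely many labels.
We then compress views in a way which still allows the overlap to be removed.

\subsection{Labels}
An \emph{$r$-event} is an event whose support contains the site $r$. The
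$r$-events of a word $D$ form a chain, and we write $\last_r(D)$ for the last
one, when it exists. Thus $\partial_rD$ is the downward closure of
$\last_r(D)$, or is empty.

\begin{lemma}\label{lem:overlap}
Let $D=\partial_Aw$ and $D'=\partial_{A'}w$, for arbitrary systems $A,A'$. Let
$R$ be the set of sites $r$ such that $\last_r(D)$ exists and equals
$\last_{r'}(D')$ for some $r'$. Then $D\cap D'=\partial_RD$.
\end{lemma}
\begin{proof}
Clearly $\partial_RD\subseteq D\cap D'$. For the converse, by symmetry, it
suffices to show that every maximal event $e$ of $D\cap D'$ is $\last_r(D)$ for
some $r$. There are two cases.
\begin{itemize}
\item The support of $e$ contains a site $r\in A'$. Then all $r$-events lie in
$D'$. By maximality, $D$ contains no $r$-event after $e$.
\item Otherwise, since $e\in D'$, some later event $f\in D'$ shares a site $r$
with $e$. By maximality, $f\notin D$. Every $r$-event of $D$ therefore precedes
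$f$, and so lies in $D'$. Again, none of them comes after $e$.\qedhere
\end{itemize}
\end{proof}

We label the events of a word from left to right. For a downward closed set $D$
of events already labelled, let $\Lambda(D)$ be the $n\times n$ matrix whose
entry $(s,r)$ is the label of $\last_r(\partial_sD)$, or a blank if there is no
such event. Its diagonal lists the labels of the events $\last_r(D)$. An event
with support $B$, preceded by the prefix $u$, receives the label $(B,j)$, where
$j$ is the least positive integer such that $(B,j)$ does not occur in
$\Lambda(\partial_Bu)$. Thus $j\le n^2+1$.

The set $\partial_Bu$ consists of the events strictly below the new one. Labels
therefore depend only on the circuit, and do not change when we pass to a
downward closed subword.

\begin{lemma}\label{lem:labels}
If $e=\last_r(\partial_Aw)$, then no later event of $w$ has the same label
as~$e$.
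\end{lemma}
\begin{proof}
Let $B$ be the support of $e$, let $f$ be a later event with support $B$, and
let $u$ be the prefix preceding $f$. Put $D=\partial_Bu$ and
$D'=u\cap\partial_Aw$. Let $A'$ be the union of $A$ and the supports of the
events in $\partial_Aw\setminus u$. A causal path from an event of $u$ to an
event meeting $A$ either stays in $u$, or leaves $u$ through a site of $A'$.
Conversely, every event of $u$ meeting $A'$ lies in $\partial_Aw$. Hence
$D'=\partial_{A'}u$.

We have $e\in D\cap D'$. By Lemma~\ref{lem:overlap} applied to $u$, there is a
site $s$ with $e\in\partial_sD\subseteq D'$. Since $e$ is the last $r$-event of
$D'$, it is also the last one of $\partial_sD$. Its label thus occurs in
$\Lambda(D)$, and is not given to $f$.
\end{proof}

It follows that, for two views $D,D'$ of the same word, the events $\last_r(D)$
and $\last_{r'}(D')$ coincide iff their labels do. The set $R$ of
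Lemma~\ref{lem:overlap} can thus be read off $\Lambda(D)$ and $\Lambda(D')$.

\subsection{Profiles}
The \emph{reach} of an event $e$ of $w$ is the nonempty set
$K_w(e)=\{r\mid e\in\partial_rw\}$. If $e\le f$, then
$K_w(e)\supseteq K_w(f)$. Events with the same reach form a \emph{zone}. Along
the chain of $r$-events the reach takes at most $n$ values, so there are at most
$n^2$ zones. The \emph{profile} of $w$ lists, for each zone $Z$, its reach
$K_w(Z)$, its support (the union of the supports of its events), and its value
$\val Z$. It depends only on the circuit $w$.

\begin{lemma}\label{lem:profiles}
Profiles have the following properties.
\begin{enumerate}
\item The profile of $w$ determines the value of every union of zones, and in
particular $\val w$.
\item Together with $R$, it determines the profile of $w\setminus\partial_Rw$.
\item The profiles of $u$ and $v$ determine that of $uv$.
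\end{enumerate}
\end{lemma}
\begin{proof}
For point 1, fix a linear order on sets of sites in which every set precedes its
proper subsets. Sort the events in question stably by reach. Events with a
common site keep their relative order, so the circuit is unchanged. Each zone is
now contiguous, and the value is the composite of the values of the zones.

For point 2, $w\setminus\partial_Rw$ is the union of the zones whose reach is
disjoint from $R$. This set is upward closed, so its events have the same reach
in it as in $w$.

For point 3, events of $v$ keep their reach in $uv$. If $e$ is an event of $u$,
a causal path from $e$ can enter $v$ precisely at the events whose supports meet
$K_u(e)$. Therefore
\[
K_{uv}(e)=K_u(e)\cup\bigcup\{K_v(Z)\mid Z\text{ is a zone of $v$ whose support
meets }K_u(e)\}.
\]
Each zone of $uv$ is thus a possibly empty union of zones of $u$, followed by at
most one zone of $v$, and the profiles tell which zones these are. Its support
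is the union of their supports, and its value is determined by point 1.
\end{proof}

\subsection{Tokens}
The \emph{token} of a view $D$ is the pair $\tau(D)$ consisting of $\Lambda(D)$
and the profile of $D$. It holds at most $n^2$ elements of $M_S$. Its other
fields are $O(n^2)$ labels and sets of sites, each taking $O(n)$ bits.

\begin{lemma}\label{lem:tokens}
Tokens can be merged and updated without knowing the underlying circuit $w$:
\begin{enumerate}
\item $\tau(\partial_Aw)$ and $\tau(\partial_{A'}w)$ determine
$\tau(\partial_{A\cup A'}w)$;
\item if $g$ is a gate with support $B$ and $p\in B$, then $\tau(\partial_Bw)$
and $g$ determine $\tau(\partial_p(wg))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For point 1, put $D=\partial_Aw$ and $D'=\partial_{A'}w$. By
Lemmas~\ref{lem:overlap} and~\ref{lem:labels}, the two matrices determine a set
$R$ with $D\setminus D'=D\setminus\partial_RD$. Lemma~\ref{lem:profiles} then
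gives the profile of $D\setminus D'$, and that of the circuit
$D\cup D'=D'\,(D\setminus D')$. As for the matrix, fix a site $s$. If
$D\setminus D'$ contains an $s$-event, that event follows all $s$-events of
$D'$, and $\partial_s(D\cup D')=\partial_sD$. Otherwise
$\partial_s(D\cup D')=\partial_sD'$. Row $s$ of $\Lambda(D\cup D')$ is
accordingly copied from $\Lambda(D)$ or from $\Lambda(D')$. The supports in the
profile of $D\setminus D'$ tell which case holds.

For point 2, put $D=\partial_Bw$, so that $\partial_p(wg)=Dg$. The profile of
$Dg$ is given by Lemma~\ref{lem:profiles}, and the label of the new event is
determined by $B$ and $\Lambda(D)$. Rows $s\notin B$ of the matrix are
unchanged. For $s\in B$ we have $\partial_s(Dg)=Dg$. Entry $(s,r)$ is then the
new label if $r\in B$, and is entry $(r,r)$ of $\Lambda(D)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
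We use the circuit theory, with $\Omega$ and $\psi$ as in
Section~\ref{sec:equivalence}. This time, let $(\rho,w)\approx_A(\rho',w')$ when
\[
\rho=\rho'\qquad\text{and}\qquad
\tau(\partial_pw)=\tau(\partial_pw')\ \text{ for every }p\in A.
\]
Condition (E1) is immediate, and (E2) follows from point 1 of
Lemma~\ref{lem:views}. For (E3) it suffices to consider one gate, with support
$B\subseteq A$. The tokens of sites outside $B$ do not change. By
Lemma~\ref{lem:tokens}, the tokens of the sites in $B$ determine
$\tau(\partial_Bw)$, and hence, together with the gate, their own new values.

For adequacy, the tokens of the sites in $A$ determine $\tau(\partial_Aw)$, and
hence $\val{\partial_Aw}$. By point 3 of Lemma~\ref{lem:views}, this map and
$\rho$ determine $\pi_A\psi(\rho,w)$.

Lemma~\ref{lem:model} now yields a local-realistic theory in which the state of
site $p$ is the pair $(\rho,\tau(\partial_pw))$. If $P_S$ is finite, then so are
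$M_S$ and all the sets $N_A$. The monoids of the resulting theory act faithfully
on these sets, and are therefore finite too.
\end{proof}

\section{Discussion}
Theorem~\ref{thm:nogo} shows that the change of transformations in
Theorem~\ref{thm:equivalence} cannot be avoided. Any local-realistic theory
operationally equivalent to the theory of quantum channels, on two or more
qubits, must contain distinct transformations which implement the same channel.
By Theorem~\ref{thm:bounded}, finitely many real parameters and finitely many
bits per site are enough to keep track of the difference. These parameters are
exact, and we make no claim about finite precision. Each local state also
contains the initial global state, as in the treatment of mixed states
in~\cite{RR}. That component never changes.

Theorem~\ref{thm:equivalence} has content even for reversible theories, since it
dispenses with the separation postulate. Take three sites sharing one secret
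bit, which any two of them can read or flip. Formally, $P_A$ and $T_A$ are both
$\mathbb Z/2$ when $|A|\ge2$, and are trivial otherwise. Actions and products
are addition, and projectors are identities or constant maps. This theory is
reversible and no-signalling. The flip $W$ can be performed away from any given
site, so $W\sim_pI$ for every $p$, and hence $W\sim_SI$. By
Theorem~\ref{thm:criterion} the theory has no model. By
Theorem~\ref{thm:bounded}, an operationally equivalent theory has a finite one.

\section{Conclusions}
We have answered the question of Brassard and Raymond-Robichaud on irreversible
dynamics in both of its readings. Over the given transformations, local realism
fails for every nondegenerate probabilistic theory, holds for nonsingular linear
dynamics, and is undecidable in general. Up to operational equivalence, it
coincides with no-signalling, and bounded memory suffices on finitely many
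sites.

Two refinements remain to be studied. We do not know whether $n^2$ stored
transformations per site are necessary. Our general construction also
distinguishes between implementations of reversible transformations, which the
coset model does not. It would be useful to know whether, under the separation
postulate, these distinctions can always be confined to the irreversible part
of a theory.

\end{document}
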